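\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\elemsub}{\preccurlyeq}
\newcommand{\elemext}{\succcurlyeq}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\title[Open generalized polygons]{A short proof of completeness and strict stability for open generalized polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ammer and Tent that open generalized $n$-gons have a complete, decidable and strictly stable theory for every $n\geq 3$.
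\end{abstract}

\maketitle

\section{Introduction}

A generalized $n$-gon is a bipartite graph of diameter $n$ and girth $2n$ whose vertices all have at least three neighbours. For $n=3$ these are the incidence graphs of projective planes. M.~Hall \cite{Hall} built planes by freely adjoining missing points and lines, and Tits \cite{Tits} carried the construction over to every $n$. The resulting polygons are \emph{open}: each finite subgraph can be dismantled by repeatedly deleting a vertex of valency at most $1$ or a string of $n-2$ vertices of valency $2$.

Hyttinen and Paolini \cite{HP} proved that the theory of open projective planes is complete and strictly stable. Their tool is the HF-ordering, a possibly ill-founded order in which a plane can be assembled. Ammer and Tent \cite{AT} obtained the theorem for the theory $T_n$ of open generalized $n$-gons, for all $n\geq 3$. They compare saturated models with a Hrushovski limit, and they derive stability by describing algebraic closure and checking the axioms of forking for a relation defined through free completions. Paolini and Quadrellaro \cite{PQ} combined Hrushovski limits and HF-orderings in an axiomatic framework covering many further geometries. Steiner triple systems were treated independently by Barbina and Casanovas \cite{BC}.

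In this note we reprove the theorem of \cite{AT} (Theorems~\ref{thm:complete}, \ref{thm:stable} and~\ref{thm:unsuper}) without using a limit structure, HF-orderings, algebraic closure or an independence relation. Two lemmas take their place. Lemma~\ref{lem:reflection} says that a strong subgraph stays strong when we add an elementary substructure of the pair. Once we know that isomorphisms of strong subgraphs are elementary, this reduces stability to the L\"owenheim--Skolem theorem. Lemma~\ref{lem:ascent} says that a suitable perspectivity enlarges the smallest obstruction to a vertex being a generic loose end. It produces generic loose ends over an \emph{arbitrary} model, which is the essential point in the proof of completeness. (In the arXiv version of \cite{AT} this point is inferred from the corresponding property of the limit.) The last section, which is not needed for the theorem, recovers the description of forking.

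The notions of closed set and strong subgraph are taken from \cite{AT}. So is the device of uniting three disjoint copies of a closed set, which we use in a relative form in Lemma~\ref{lem:reflection}. Generic elements are obtained by compactness from deeper and deeper configurations already in \cite[Section~4]{HP}, where the configurations are binary trees in an HF-ordering; see also \cite{BC}. We quote only textbook model theory, for which we refer to \cite{TZ}.

\section{Generalized polygons}

Fix $n\geq 3$. By a \emph{graph} we always mean a bipartite graph without cycles of length less than $2n$. It may be empty or disconnected. The language consists of the edge relation and predicates for the two classes, which we call \emph{colours}. Subsets carry the induced graph structure, and paths do not repeat vertices. We write $d$ for the distance and $Ab$ for $A\cup\{b\}$. Two vertices of a generalized $n$-gon are \emph{opposite} if their distance is $n$.

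The geometry we need is classical (cf.\ \cite[Chapter~1]{VM}):

\begin{lem}\label{lem:geometry}
Let $M\subseteq N$ be generalized $n$-gons and $v\in N\setminus M$.
\begin{enumerate}
\item The vertex $v$ has at most one neighbour in $M$, and distances in $M$ agree with those in $N$.
\item There are three paths of length $n-1$ which start at $v$, end in $M$ and have distinct second vertices.
\item Any $a,a'\in M$ of the same colour have a common opposite in $M$.
\end{enumerate}
\end{lem}
\begin{proof}
A path of length less than $n$ is the only path of length at most $n$ between its endpoints. This gives (i). It also shows that if $d(x,y)<n$, then all neighbours of $x$ with at most one exception are farther from $y$ than $x$ is.

(ii) A vertex $u\in M$ at maximal distance from $v$ is therefore opposite to $v$. Take shortest paths from $v$ to three neighbours of $u$ in $M$. A common second vertex would be joined to $u$ by two paths of length $n-1$.

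(iii) Choose $c\in M$ opposite to $a$ with $d(c,a')$ maximal. If $d(c,a')<n$, then $d(c,a')\leq n-2$ by parity. Let $x\in M$ be a neighbour of $c$ farther from $a'$. Both $d(x,a)=n-1$ and $d(x,a')$ are less than $n$, so $x$ has a neighbour in $M$ farther from both $a$ and $a'$. This contradicts the choice of $c$.
\end{proof}

\begin{df}
A \emph{loose end} of a graph $B$ is a vertex with at most one neighbour in $B$. A \emph{clean arc} of $B$ is the interior $\{x_1,\ldots,x_{n-2}\}$ of a path $(x_0,\ldots,x_{n-1})$ in $B$ whose interior vertices all have valency $2$ in $B$.

A finite nonempty set $X$ disjoint from $A$ is \emph{closed over} $A$ if it contains no loose end and no clean arc of $A\cup X$. We call $A\subseteq B$ \emph{strong} in $B$, and write $A\leq B$, if no subset of $B$ is closed over $A$. An embedding is \emph{strong} if its image is. A graph $B$ is \emph{open} if $\emptyset\leq B$.
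\end{df}

For each $k$, the statement that $\{x_1,\ldots,x_k\}$ is closed over $A$ is a first-order formula in the pair $(B,A)$, that is, in $B$ with a predicate for $A$. So $A\leq B$ is expressed by a set of sentences about the pair. In particular, the open generalized $n$-gons are the models of a recursive set of axioms $T_n$. They are infinite, since a finite one would itself be closed over $\emptyset$.

\begin{remark}\label{rem:basic}
Suppose $X$ is closed over $A$ and $A\cup X\subseteq B$. Then $X$ contains no loose end of $B$, and \emph{every clean arc of $B$ which meets $X$ also meets $A$}. Indeed, each $x\in X$ has two neighbours in $A\cup X$, and if $x$ lies on a clean arc of $B$, it has no others in $B$. So an arc meeting $X$ but not $A$ would lie in $X$ and be a clean arc of $A\cup X$.
\end{remark}

In the next two lemmas all sets lie in one graph.

\begin{lem}\label{lem:basic}\leavevmode
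\begin{enumerate}
\item If $X$ and $Y$ are closed over $A$, so is $X\cup Y$.
\item If $X$ is closed over $A\subseteq B$, then $X\setminus B$ is empty or closed over $B$. In particular, if $B\leq C$ and $X\subseteq C$, then $X\subseteq B$.
\item If $A\leq B\leq C$, then $A\leq C$. If $A\leq C$ and $A\subseteq B\subseteq C$, then $A\leq B$.
\item If $A\leq B$, $E\cap B=\emptyset$ and no edge joins $E$ to $B\setminus A$, then $A\cup E\leq B\cup E$.
\item If $P$ is a path disjoint from $A$ with at least $n-2$ vertices, all of valency at most $2$ in $A\cup P$, then $A\leq A\cup P$.
\end{enumerate}
\end{lem}
\begin{proof}
Remark~\ref{rem:basic} gives (i) and (ii), and (ii) gives transitivity. The rest of (iii) and (iv) are immediate from the definition. For (v), suppose $X\subseteq P$ is closed over $A$. Each $x\in X$ then has exactly two neighbours in $A\cup P$, both in $A\cup X$. Hence $X=P$, and any $n-2$ consecutive vertices of $P$ form a clean arc, a contradiction.
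\end{proof}

\begin{remark}\label{rem:consistent}
The free construction \cite{Tits} shows that $T_n$ is consistent. Start with one vertex. In each of $\omega$ steps, either attach a new neighbour to a vertex or join two vertices at distance $n+1$ by a new path of length $n-1$. Each step is a strong extension and creates no cycle of length less than $2n$. We can arrange that in the union all valencies are at least $3$ and no two vertices have distance $n+1$. The union is then an open generalized $n$-gon.
\end{remark}

\begin{lem}\label{lem:arc}
Let $\g$ be a path of length at most $n-1$ with endpoints in $A$ such that $P=\g\setminus A$ is nonempty. Let $X$ be empty or closed over $A\cup P$, and suppose that $P\cup X$ is not closed over $A$. Then $\g$ has length $n-1$, its interior is $P$, and $P$ is a clean arc of $A\cup P\cup X$. Moreover, $X$ is empty or closed over $A$.

In particular, if $A\leq B$ and $\g\subseteq B$, then $P$ is a clean arc of $A\cup P$ and $A\cup P\leq B$.
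\end{lem}
\begin{proof}
The set $P\cup X$ contains no loose end of $A\cup P\cup X$, so it contains a clean arc $Q$. By Remark~\ref{rem:basic}, $Q$ meets $P$. The two neighbours of a vertex of $Q\cap P$ lie on $\g$, so $Q\subseteq P$. As $|Q|=n-2$, we see that $Q=P$ is the interior of $\g$. Hence no edge joins $P$ to $X$, and the remaining claims follow.
\end{proof}

We come to the first of the two main lemmas.

\begin{lem}\label{lem:reflection}
If $A\leq B$ and $(C,A\cap C)\elemsub(B,A)$, then $A\cup C\leq B$. In particular, an elementary substructure of an open graph is strong.
\end{lem}
\begin{proof}
Suppose $X\subseteq B$ is closed over $A\cup C$. For each $x\in X$ pick three neighbours in $C\setminus A$, or all of them if there are fewer, and let $E$ be the finite set of vertices picked. Then $X$ is closed over $A\cup E$ and contains a neighbour of each vertex of $E$. This is a first-order property of $X$ in $(B,A)$, with parameters $E\subseteq C$. Since $X$ avoids $C$, elementarity provides a subset of $C$ with the same property avoiding any given finite subset of $C$. So there are three pairwise disjoint sets with this property. Their union $Y$ is closed over $A\cup E$, and each vertex of $E$ has three neighbours in $Y$. Thus $E\cup Y$ is closed over $A$, contradicting $A\leq B$. For the last claim take $A=\emptyset$.
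\end{proof}

\section{Loose ends}

Our aim here is to attach a loose end strongly to any given vertex of any model.

\begin{df}
Let $M\leq N$ be models of $T_n$ and $v\in N\setminus M$. Let $\mu(v)$ be the least size of a subset of $N$ closed over $Mv$, with $\mu(v)=\infty$ if $Mv\leq N$. A neighbour of $v$ is \emph{tied to} $v$ if it lies in $M$ or in a set closed over $Mv$.
\end{df}

\begin{lem}\label{lem:ascent}
Let $M\leq N$ be models of $T_n$ and $v\in N\setminus M$.
\begin{enumerate}
\item There is a path $\g=(v=x_0,\ldots,x_{n-1})$ such that $x_{n-1}\in M$ and $x_1$ is not tied to $v$.
\item For every such path, $w=x_{n-2}$ lies outside $M$ and $\mu(w)\geq\mu(v)+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose three vertices are tied to $v$. By Lemma~\ref{lem:basic}(i) they lie in $M\cup X$ for a single $X$ closed over $Mv$. Then $Xv$ is closed over $M$, which is impossible. So one of the paths from Lemma~\ref{lem:geometry}(ii) will do.

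(ii) The set $P=\g\setminus Mv$ contains $x_1$, so no set containing $P$ is closed over $Mv$. By Lemma~\ref{lem:arc} with $A=Mv$ and $X=\emptyset$, we have $P=\{x_1,\ldots,x_{n-2}\}$, and this is a clean arc of $M\cup\g$. In particular $w\notin M$. Since $v$ has at most one neighbour in $M$, Lemma~\ref{lem:basic}(v) applies to the path $(x_0,\ldots,x_{n-3})$ and gives $Mw\leq M\cup\g$.

Now let $Y$ be closed over $Mw$. Then $X=Y\setminus\g$ is nonempty, hence closed over $M\cup\g$ by Lemma~\ref{lem:basic}(ii). By Lemma~\ref{lem:arc} again, $X$ is closed over $Mv$ and contains no neighbour of $w$. But $Y$ does contain a neighbour of $w$, as it is not closed over $M$. Therefore $|Y|>|X|\geq\mu(v)$.
\end{proof}

\begin{prop}\label{prop:loose}
Let $M\models T_n$ and $a\in M$. Then there are $N\elemext M$ and a neighbour $b\in N\setminus M$ of $a$ such that $Mb\leq N$.
\end{prop}
\begin{proof}
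Let $N_0$ be a proper elementary extension of $M$, so $M\leq N_0$ by Lemma~\ref{lem:reflection}. Both colours occur in $N_0\setminus M$ by Lemma~\ref{lem:geometry}(i). Start there with a vertex whose colour differs from that of $a$ and apply Lemma~\ref{lem:ascent} $2k$ times, where $k\geq 1$. An even number of steps preserves the colour. So we reach a vertex $w\notin M$ with $\mu(w)>2k$ which has a neighbour in $M$ of the same colour as $a$.

By compactness there are $(N,M')\elemext(N_0,M)$ and $w\in N\setminus M'$ such that $M'w\leq N$ and $w$ has a neighbour $a'\in M'$ of the same colour as $a$. We now work with the pair $M'\leq N$. Here $\mu(w)=\infty$, so only $a'$ is tied to $w$. Let $c\in M'$ be opposite to both $a'$ and $a$. The shortest path from $w$ to $c$ has length $n-1$ and avoids $a'$. By Lemma~\ref{lem:ascent}(ii), $c$ has a neighbour $w'\notin M'$ with $\mu(w')=\infty$. In the same way the shortest path from $w'$ to $a$ yields a neighbour $b\notin M'$ of $a$ with $\mu(b)=\infty$.

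Finally, $M\elemsub M'$ and $a$ is the only neighbour of $b$ in $M'$. So $Mb\leq M'b\leq N$ by Lemmas~\ref{lem:reflection} and~\ref{lem:basic}(iv).
\end{proof}

\section{Completeness and stability}

\begin{prop}\label{prop:extension}
Let $A\leq B$ be graphs and $M\models T_n$. Every strong embedding of $A$ into $M$ extends to a strong embedding of $B$ into some $N\elemext M$.
\end{prop}
\begin{proof}
We may assume $A\leq M$ and $A\neq B$. Suppose first that $B\setminus A$ is finite. Then it contains a set $P$ which is a clean arc of $B$ or consists of a loose end of $B$. By induction we may first embed $B\setminus P$, so assume $B=A\cup P$. There are three cases.

(a) \emph{$P$ is a clean arc with endpoints $x,y\in A$.} By parity, $x$ and $y$ are joined in $M$ by a path $\g$ of length at most $n-1$. As $B$ has no cycle of length less than $2n$, we have $\g\not\subseteq A$. By Lemma~\ref{lem:arc}, $A\cup\g$ is strong in $M$ and isomorphic to $B$ over $A$.

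(b) \emph{$P$ is a vertex with exactly one neighbour $a\in A$.} For $N$ and $b$ as in Proposition~\ref{prop:loose}, $a$ is the only neighbour of $b$ in $M$. So $Ab\leq Mb\leq N$ by Lemma~\ref{lem:basic}(iv), and $Ab$ is isomorphic to $B$ over $A$.

(c) \emph{$P$ is an isolated vertex.} Pick $b_0\in M$. Starting from $M\leq M$, use (b) repeatedly to attach a path $(b_0,b_1,\ldots,b_k)$ to $M$, with no other new edges, such that $M\cup\{b_1,\ldots,b_k\}\leq N$ for some $N\elemext M$. Here we choose $k\in\{n-1,n\}$ so that $b_k$ has the required colour. By Lemma~\ref{lem:basic}(iv) and (v),
\[Ab_k\leq Mb_k\leq M\cup\{b_1,\ldots,b_k\}\leq N.\]

For general $B$, let $I$ be the set of all $C$ with $A\subsetneq C\subseteq B$ and $C\setminus A$ finite. Let $U$ be an ultrafilter on $I$ containing $\{C\in I: b\in C\}$ for each $b\in B$. For $C\in I$ choose a strong embedding of $C$ over $A$ into some $N_C\elemext M$. By \L o\'s's theorem these maps induce a strong embedding of $B^*=\prod_U C$ into $N=\prod_U N_C$. The diagonal maps give $M\elemsub N$ and $B\subseteq B^*\subseteq B^I/U$, and with these identifications our embedding fixes $A$. Now $B$ is open because $\emptyset\leq A\leq B$, and hence so is its ultrapower $B^I/U$. By Lemma~\ref{lem:reflection} we have $B\leq B^I/U$. Thus $B\leq B^*$, and the restriction of the embedding to $B$ is strong.
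\end{proof}

\begin{thm}\label{thm:complete}
Every isomorphism between strong subgraphs of models of $T_n$ is elementary. In particular, $T_n$ is complete and decidable.
\end{thm}
\begin{proof}
Let $f$ be an isomorphism from $A\leq M_0$ onto $A'\leq N$, where $M_0,N\models T_n$. By Proposition~\ref{prop:extension}, $f$ extends to a strong embedding $f_0\colon M_0\to M_1$ with $M_1\elemext N$. Given a strong embedding $f_i\colon M_i\to M_{i+1}$, the same proposition extends $f_i^{-1}$ to a strong embedding $f_{i+1}\colon M_{i+1}\to M_{i+2}$ with $M_{i+2}\elemext M_i$. Then $\bigcup_i f_{2i}$ is an isomorphism from $\bigcup_i M_{2i}\elemext M_0$ onto $\bigcup_i M_{2i+1}\elemext N$ extending $f$. So $f$ is elementary.

The case $A=\emptyset$ and Remark~\ref{rem:consistent} give completeness, and a complete theory with a recursive set of axioms is decidable.
\end{proof}

Together with Lemma~\ref{lem:reflection} this yields:

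\begin{cor}
For models $M\subseteq N$ of $T_n$ we have $M\elemsub N$ if and only if $M\leq N$.
\end{cor}

\begin{thm}\label{thm:stable}
The theory $T_n$ is $\lambda$-stable for every infinite $\lambda$ with $\lambda^{\aleph_0}=\lambda$. In particular, it is stable.
\end{thm}
\begin{proof}
Let $M\elemsub N$ be models with $|M|=\lambda$ and let $b\in N\setminus M$. Choose a countable $(C,M\cap C)\elemsub(N,M)$ with $b\in C$. Lemma~\ref{lem:reflection} gives first $M\leq N$ and then $M\cup C\leq N$. By Theorem~\ref{thm:complete}, $\tp(b/M)$ is determined by the isomorphism type of $(M\cup C,b)$ over $M$. Each vertex of $C\setminus M$ has at most one neighbour in $M$. So this isomorphism type is specified by a countable graph, one of its vertices, and a partial map from this graph to $M$. There are at most $\lambda^{\aleph_0}$ possibilities.
\end{proof}

\begin{thm}\label{thm:unsuper}
For every infinite $\lambda$ there is a set of size $\lambda$ in a model of $T_n$ over which there are $\lambda^{\aleph_0}$ types. In particular, $T_n$ is not superstable.
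\end{thm}
\begin{proof}
Let $A$ be the graph with $\lambda$ vertices of each colour and no edges. It is open, so by Proposition~\ref{prop:extension} we may assume $A\leq M\models T_n$. There are $\lambda^{\aleph_0}$ countable sets $F\subseteq A$ with infinitely many vertices of each colour. We code each such $F$ in a type over $A$.

Take a one-way infinite path $(s_0,s_1,\ldots)$ of new vertices. For each $i<\omega$, join $s_{2ni}$ to $s_{2ni+2n-1}$ by an edge, so that the block $C_i=(s_{2ni},\ldots,s_{2ni+2n-1})$ becomes a $2n$-cycle. From each of the last $n+2$ vertices of each $C_i$ draw a new path of length $n-2$, called a \emph{leg}, to a vertex of $F$ of suitable colour, called its \emph{foot}. Use every vertex of $F$ exactly once. Let $B_F\supseteq A$ be the resulting graph. Its only cycles are the $C_i$.

We claim that $A\leq B_F$. The set $B_F\setminus A$ is partitioned into paths with $n-2$ vertices, namely the initial segments of this size of the $C_i$ and the legs without their feet. List them as $P_0,P_1,\ldots$ in the order in which they meet $(s_0,s_1,\ldots)$. Once $P_0,\ldots,P_{j-1}$ are deleted, all vertices of $P_j$ have valency $2$. Hence $B_F\setminus(P_0\cup\dots\cup P_j)\leq B_F$ for all $j$ by Lemma~\ref{lem:basic}(v) and (iii). By Lemma~\ref{lem:basic}(ii), a set closed over $A$ would avoid every $P_j$. This proves the claim.

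By Proposition~\ref{prop:extension} we may now assume $B_F\leq N_F$ for some $N_F\elemext M$. Let $p_F$ be the type of $s_0$ over $A$ in $N_F$. Given $a\in F$, choose $k$ such that $a$ is the foot of a leg at $C_k$. Let $F_0$ be the set of feet of the legs at $C_0,\ldots,C_k$, and let $X$ be the union of these cycles and legs with $F_0s_0$ removed. In the graph $F_0s_0\cup X$, the set $X$ contains no loose end, and its vertices of valency $2$ form components with only $n-3$ vertices each. So $X$ is closed over $F_0s_0$, and $p_F(x)$ contains the formula
\[\text{``some set of size $|X|$ is closed over $F_0x$ and contains a neighbour of $a$''.}\]
If $p_F=p_G$, then a witness for this formula in $N_G$ lies in $B_G$ by Lemma~\ref{lem:basic}(ii). So $a$ has a neighbour in $B_G$, which means $a\in G$. Thus $F\subseteq G$, and $F=G$ by symmetry.

Finally, $\lambda^{\aleph_0}>\lambda$ for every $\lambda$ of countable cofinality, so $T_n$ fails to be $\lambda$-stable for arbitrarily large $\lambda$.
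\end{proof}

\section{Algebraic closure and independence}

The proof of the main theorem is now complete. In \cite{AT}, and for $n=3$ in \cite{HP}, stability comes with a description of forking, and we show how to read it off from the results above. All sets are small subsets of a monster model $\M$ of $T_n$.

\begin{df}
A set $A$ is \emph{convex} if it contains every path of length less than $n$ whose endpoints lie in $A$. For $A\subseteq B,C$ we say that $B$ is \emph{free from} $C$ \emph{over} $A$ if $B\cap C=A$, no edge joins $B\setminus A$ to $C\setminus A$, and $B\cup C\leq\M$.
\end{df}

\begin{lem}\label{lem:free}
Let $A\subseteq B,C$ all be strong in $\M$, with $A$ convex, and fix an enumeration of $B$. Then some realization $B'$ of $\tp(B/A)$ is free from $C$ over $A$, and all such $B'$ have the same type over $C$.
\end{lem}
\begin{proof}
Let $D$ be the free amalgam of $B$ and $C$ over $A$. A cycle of $D$ lying in neither factor contains two edge-disjoint paths with endpoints in $A$ and nonempty interiors in $B\setminus A$ and $C\setminus A$, respectively. By convexity both have length at least $n$, so $D$ is a graph in our sense. By Lemma~\ref{lem:basic}(iv) we have $B,C\leq D$. By Proposition~\ref{prop:extension}, Lemma~\ref{lem:reflection} and saturation, $D$ embeds strongly into $\M$ over $C$. Let $B'$ be the image of $B$. Both claims now follow from Theorem~\ref{thm:complete}.
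\end{proof}

\begin{lem}\label{lem:acl}
A set is algebraically closed if and only if it is convex and strong in $\M$.
\end{lem}
\begin{proof}
Let $A=\acl(A)$. Then $A$ is convex because short paths are unique. Suppose $X$ is closed over $A$. As in Lemma~\ref{lem:reflection}, $X$ is closed over a finite set $E\subseteq A$ of neighbours of $X$. Since $X\cap\acl(A)=\emptyset$, there are three pairwise disjoint conjugates of $X$ over $A$. Together with $E$ they form a set closed over $\emptyset$, a contradiction.

Conversely, let $A$ be convex and strong, and apply Lemma~\ref{lem:free} with $B=C=\acl(A)$. Then $B'=\acl(A)$ as a set, so $A=B'\cap C=\acl(A)$.
\end{proof}

\begin{thm}\label{thm:forking}
Let $A\subseteq B,C$ be algebraically closed. Then $\tp(B/C)$ does not fork over $A$ if and only if $B$ is free from $C$ over $A$.
\end{thm}
\begin{proof}
Fix $A$ and $B$. For each algebraically closed $C\supseteq A$ let $q_C=\tp(B'/C)$ be the type given by Lemma~\ref{lem:free}. If $A\subseteq C_0\subseteq C$ and $C_0$ is algebraically closed, then $B'\cup C_0\leq B'\cup C$ by Lemma~\ref{lem:basic}(iv), so $q_{C_0}\subseteq q_C$. Thus the $q_C$ combine to a global type $q$. By uniqueness $q$ is invariant under $\Aut(\M/A)$, so it does not fork over $A$. In a stable theory the global nonforking extensions of a type over $A$ are conjugate over $A$. Hence $q$ is the only global nonforking extension of $\tp(B/A)$, and the theorem follows.
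\end{proof}

\begin{remark}
If $D\leq\M$, adjoin the missing paths of length less than $n$ one at a time until the set is convex. By Lemma~\ref{lem:arc} each step adds a clean arc and preserves being strong. Unions of chains of strong sets are strong, since a set closed over the union is closed over a finite part of it. So we arrive at $\acl(D)$ by Lemma~\ref{lem:acl}. Conversely, if $\acl(D)$ arises from $D$ by successively adding clean arcs, then $D\leq\acl(D)\leq\M$. Hence the condition in Theorem~\ref{thm:forking} says that $\acl(B\cup C)$ is obtained by freely completing the free amalgam of $B$ and $C$ over $A$. This is the description by canonical amalgams given in \cite{HP} and \cite{AT}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AT} A.-M. Ammer and K. Tent, \emph{On the model theory of open generalized polygons}, Model Theory \textbf{3} (2024), no.~2, 433--448; arXiv:2308.03677.

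\bibitem{BC} S. Barbina and E. Casanovas, \emph{The elementary theory of free Steiner triple systems}, arXiv:2411.13723.

\bibitem{Hall} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. \textbf{54} (1943), 229--277.

\bibitem{HP} T. Hyttinen and G. Paolini, \emph{First-order model theory of free projective planes}, arXiv:1811.03351.

\bibitem{PQ} G. Paolini and D. E. Quadrellaro, \emph{On the model theory of open incidence structures: the rank 2 case}, arXiv:2411.10792.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A course in model theory}, Lecture Notes in Logic 40, Cambridge University Press, 2012.

\bibitem{Tits} J. Tits, \emph{Endliche Spiegelungsgruppen, die als Weylgruppen auftreten}, Invent. Math. \textbf{43} (1977), 283--295.

\bibitem{VM} H. Van Maldeghem, \emph{Generalized polygons}, Monographs in Mathematics 93, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
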